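# The Optimal Performance of Sliding-Block Decoders for IID Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Gray, and Linder found necessary conditions for asymptotically optimal sliding-block codes and used them to design a random permutation trellis code, whose optimality they left open. We prove that this code attains the distortion-rate function of every IID source with finite variance and $D_X(R)>0$. Given a moment of order greater than two, its distortion with a shift register of $L$ bits is $D_X(R)+(C_X+o(1))/L^2$, and we identify $C_X$. No sliding-block decoder improves the order $L^{-2}$. For a class that includes the Gaussian, the Laplacian, and all bounded sources, none improves the constant.

## I. Introduction

A trellis source code consists of a decoder, which reads a reproduction letter from the last $L$ channel bits, and an encoder, which searches for the bits that best reproduce the source. The search costs about $2^L$ operations per sample. It is therefore natural to ask how small the distortion can be for a given $L$, and which decoders attain it.

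Viterbi and Omura [2] proved a coding theorem for time-varying random trellises, and Hen and Merhav [4] studied error exponents at rates above the rate-distortion function. Gray [3] proved nonconstructively that good time-invariant decoders exist. Mao, Gray, and Linder [1] showed that asymptotically optimal codes have nearly Shannon optimal finite-order distributions and nearly uncorrelated outputs. They proposed filling the decoder table with randomly permuted quantiles of the Shannon optimal distribution, verified the marginal condition for this design, and suggested that a coding theorem might hold. Related decoders are now used to quantize language models [5], [6]. The recent account [6] still describes the convergence of the random permutation code as empirical.

We prove the coding theorem with the exact leading term of the excess distortion. We also strengthen the necessary conditions until they give a matching converse for all decoders.

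Several ideas come from earlier work. Schieler and Cuff [7] compared good codes with the backward test channel in relative entropy. Our planting argument is a form of soft covering, as used for the likelihood encoder [12]. Corrections of order $(\ln N)^{-2}$ for populations of size $N$ were found by Brunet and Derrida [8]. Second moment estimates for paths confined to a strip give such corrections in the mean-field problems of Ding [9] and Ding, Sun, and Wilson [10]. Tse [11] obtained an inverse-square law for buffered variable-rate coding. The Brownian exponent in our constant is due to Lv [13].

Section II gives definitions and states the theorems. Section III proves the necessary conditions and lower bounds, Section IV analyzes the random permutation code, and Section V treats the Gaussian example. Two technical lemmas are proved in the appendices.

## II. Preliminaries

### A. A note on notation

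The source $\{X_t\}$ is real and IID, with marginal $\mu$ of finite variance. Distortion is squared error, the rate $R$ is a positive integer, and $D=D_X(R)>0$. Put
$$\rho=R\ln2,\qquad \ell=L\ln 2,\qquad N=2^L,\qquad K=\lceil L/R\rceil .$$
Limits are taken as $L\to\infty$, and $C$ denotes constants independent of $L$. A quantity is *negligible* if it is $O(\ell^{-p})$ for every $p$. Relative entropy, in nats, satisfies
$$\bigl(\sqrt{P(E)}-\sqrt{Q(E)}\bigr)^2\le H(P\|Q),\qquad P(E)\ln\frac1{Q(E)}\le H(P\|Q)+\ln2. \tag{1}$$

### B. Sliding-block decoders

A decoder is a map $g:\{0,1\}^L\to\mathbb R$. An *$n$-word* $u$ is a string of $L+(n-1)R$ bits. Its $t$th window $u[t]$ consists of bits $(t-1)R+1,\dots,(t-1)R+L$. Define
$$d_n(g)=E\min_u\sum_{t=1}^n\bigl(X_t-g(u[t])\bigr)^2 .$$
This sequence is superadditive, so the distortion under Viterbi encoding is
$$D(g)=\lim_n d_n(g)/n=\sup_n d_n(g)/n\ge D.$$
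No encoder does better with $g$. Stationary approximations of the Viterbi encoder are discussed in [1, Sec. IV-B]. Let $\delta_L=\inf_gD(g)$.

### C. Shannon rate-distortion functions

By Csiszár [14], there is an optimal joint law $\pi^*$ for $(X,Y)$, with reproduction marginal $\nu$, and a $\lambda>0$ such that $d\pi^*=e^{\imath}\,d\mu\,d\nu$, where
$$\imath(x,y)=j(x)-\lambda(x-y)^2,\qquad j(x)=-\ln\int e^{-\lambda(x-y)^2}\nu(dy).$$
Moreover $E\imath=\rho$, $Ej=\rho+\lambda D$, and
$$c(y):=\int e^{\imath(x,y)}\mu(dx)\le1\quad\text{for all }y, \tag{2}$$
with equality $\nu$-a.e. Fix such a law, and define under it
$$\varphi(x)=E[\imath\mid X=x],\qquad \tau^2=\operatorname{Var}\varphi(X),\qquad \sigma^2=E\operatorname{Var}(\imath\mid X).$$
The covariance matrix of $(\varphi,\imath)$ is
$$\Sigma=\begin{pmatrix}\tau^2&\tau^2\\ \tau^2&\tau^2+\sigma^2\end{pmatrix}.$$

**Lemma 1.** We have $0\le\varphi\le j$, the function $\sqrt j$ is Lipschitz, and $\imath(\cdot,y)$ is strictly concave. Also $\mu(j>t)\le Ce^{-2t/3}$, all moments of $\imath$ are finite, and $\sigma>0$.

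*Proof:* The number $\varphi(x)$ is a relative entropy, and $j(x)-\varphi(x)=\lambda E[(x-Y)^2\mid x]$. Hence $|j'|=2\lambda|E[x-Y\mid x]|\le2\sqrt{\lambda j}$. Since $R>0$, $\nu$ is not a point mass, so $\partial_x^2\imath=-4\lambda^2\operatorname{Var}(Y\mid x)<0$.

By (2), the integral of $e^j\,d\mu$ over a unit interval is at most $e^{\lambda/4}$. Thus $\mu(j>t)\le Cs^{-2}+Cse^{-t}$ for $s\ge1$. Take $s=e^{t/3}$. The moments are finite because $\imath\le j$ and $\pi^*(\imath<-t)\le e^{-t}$. Finally, $\sigma=0$ would make $X$ almost surely equidistant from two fixed points of the support of $\nu$, hence constant. ∎

Let $F$ be the CDF of $\nu$. The *random permutation decoder* of [1] assigns the values $F^{-1}((i-\frac12)/N)$, $1\le i\le N$, to the windows in uniformly random order.

For any decoder, let $\nu_L$ be the law of the label of a uniform window. For the permutation decoder, $\nu_L\to\nu$ weakly and
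$$\nu_L(|y|>t)\le2\nu(|y|>t). \tag{3}$$
Optimality forces $Y=E[X\mid Y]$, so $E|Y|^p\le E|X|^p$ for $p\ge1$.

### D. Brownian motion in a random strip

Let $B,B'$ be independent standard Brownian motions and $Z=\sigma B+\tau B'$. For $b>1/4$ put
$$\underline\Xi_T(b)=-\ln\sup_sP\Bigl(\max_{t\le T}|s+Z_t|\le b\Bigm|B'\Bigr),$$
$$\overline\Xi_T(b)=-\ln\inf_{|s|\le1/4}P\Bigl(\max_{t\le T}|s+Z_t|\le b,\ |s+Z_T|\le\tfrac1{16}\Bigm|B'\Bigr).$$
Lv [13, Theorems 2.1 and 3.1] proved that these variables have all moments and that, as $T\to\infty$,
$$\lim\frac{E\underline\Xi_T(b)}T=\lim\frac{E\overline\Xi_T(b)}T=\frac{\Gamma}{(2b)^2},\qquad \Gamma=\sigma^2\gamma(\tau/\sigma). \tag{4}$$
Here $\gamma$ is a finite universal function with $\gamma(0)=\pi^2/2$ and $\gamma(\beta)\ge\pi^2(1+\beta^2)/2$. Define
$$C_X=\frac{\sigma^2\gamma(\tau/\sigma)}{\lambda(\ln2)^2}.$$

### E. Optimal performance

**Theorem 1.** Let $g_L$ be the random permutation decoder.

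(a) $E\,D(g_L)\to D$.

(b) If $E|X|^{2+\epsilon}<\infty$ for some $\epsilon>0$, then $L^2(D(g_L)-D)\to C_X$ in mean.

Call the source *regular* if it is bounded or if the density $f$ of its absolutely continuous part has the following property. There is a $C_0$ such that, for every integer $i$, some Borel set $J_i\subset[i-C_0,i+C_0]$ of Lebesgue measure at least $1/C_0$ satisfies
$$f\ge\mu([i,i+1))/C_0\quad\text{on }J_i. \tag{5}$$
Every density that is monotone in both tails qualifies. For large $|i|$ use the adjacent unit interval nearer the origin, and otherwise use a fixed bounded set on which $f$ is bounded away from zero.

**Theorem 2.**

(a) For every source, $\liminf L^2(\delta_L-D)>0$.

(b) For a regular source, $\liminf L^2(\delta_L-D)\ge C_X$.

Thus, for a regular source with a moment of order greater than two,
$$\boxed{\ \delta_L=D_X(R)+\frac{C_X+o(1)}{L^2}\ }$$
and all but a vanishing fraction of the permutations attain this expansion. We do not know whether regularity can be dropped from Theorem 2(b).

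## III. Necessary Conditions for Nearly Optimal Decoders

Call a sequence of decoders, possibly along a subsequence of $L$, *$a$-good* if $\lambda\ell^2(D(g_L)-D)\to a<\infty$. Given a word $U$, put $Y_t=g_L(U[t])$ and
$$S_t=\sum_{s\le t}(\varphi(X_s)-\rho),\qquad W_t=\sum_{s\le t}(\imath(X_s,Y_s)-\rho).$$

Define a reference law $\mathsf Q$ as follows. The word is uniform. Given the word, the $X_t$ are independent with laws
$$e^{\imath(x,Y_t)}\mu(dx)+(1-c(Y_t))\delta_\partial,$$
where $\partial$ is an extra symbol. Functions of a source letter are set to zero at $\partial$. Write $\mathsf Q_k$ for this law on $k$ letters. Blocks separated by $K$ letters are independent under $\mathsf Q$.

### A. Process approximation

**Lemma 2 (Condition 1).** Suppose the decoders are $a$-good and $K\le k=O(\ell^2)$. There are laws $\mathsf P_k$ for $(U,X^k)$ under which $X^k\sim\mu^k$,
$$H(\mathsf P_k\|\mathsf Q_k)\le(a+o(1))(k+K)/\ell^2,$$
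and, for each $\epsilon>0$,
$$\mathsf P_k\Bigl(\max_{0\le t\le k}W_t-\min_{0\le t\le k}W_t\le(1+\epsilon)\ell\Bigr)\to1 .$$

*Proof:* Let $M=\lceil\ell^3\rceil$ and $n=M(k+K)$. Let $\mathsf P$ be the joint law of $X^n\sim\mu^n$ and its minimum distortion word. Then
$$-EW_n=\lambda(d_n(g_L)-nD)\le(a+o(1))n/\ell^2,\qquad H(\mathsf P\|\mathsf Q_n)=\ell-\rho-EW_n .$$
Take $M$ blocks of length $k$ separated by $K$ letters, and let $\mathsf P_k$ be the average of their laws. The entropy bound follows from convexity and from superadditivity of relative entropy with respect to a product measure.

Let $\Delta=\max_{s\le t}(W_t-W_s)$. There are at most $e^{\ell+h\rho}$ words with $h$ windows, and each has $Ee^{\sum\imath}\le1$ by (2). Markov's inequality and a union bound give $\mathsf P(\Delta>\ell+z)\le n^2e^{-z}$.

The range of $W$ in a block is at most $\Delta$ plus the decrease of its running minimum in that block. These decreases total at most $\Delta-W_n$. Their expected average is therefore $O((\ell+n/\ell^2)/M)=O(1)$, which proves the last claim. ∎

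Taking $k=2K$ and using (1), we obtain for every event $E$ determined by $X^{2K}$
$$|\mathsf Q(E)-\mu^{2K}(E)|\le C\ell^{-1/2},\qquad \mathsf Q(E)\le2\mu^{2K}(E)+C/\ell. \tag{6}$$

### B. Marginal and moment conditions

Put $G=\{x:j(x)\le6\ln\ell\}$, so that $\mu(G^c)=O(\ell^{-4})$. Write $\tilde\varphi=\varphi1_G$ and $\tilde\imath(x,y)=\imath(x,y)1_G(x)$. Regularity enters only through the next lemma, proved in Appendix A.

**Lemma 3.** Let the source be regular.

(a) The only probability measure $\nu'$ carried by $\{c=1\}$ with $\int e^{\imath(x,y)}\nu'(dy)=1$ for $\mu$-a.e. $x$ is $\nu$.

(b) For large $L$ there is a function $\psi$ with $\sup|\psi|\le\ell^{o(1)}$ such that $r(y)=\int(\tilde\imath(x,y)-\psi(x))e^{\imath(x,y)}\mu(dx)$ satisfies
$$r(y)^2\le C(1-c(y))+\ell^{-8}\quad\text{for all }y.$$

**Lemma 4 (Condition 2).** For $a$-good decoders the laws $\nu_L$ are tight, and for a regular source $\nu_L\to\nu$ weakly. For any $a$-good decoders with $\nu_L\to\nu$, the $\mathsf Q$-law of $(X_1,Y_1)$ converges weakly to $\pi^*$, the fourth moments of $(\tilde\varphi,\tilde\imath)$ are bounded, and $\operatorname{Cov}_{\mathsf Q}(\tilde\varphi,\tilde\imath)\to\Sigma$.

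*Proof:* By (6), $\int e^{\imath(\cdot,y)}\nu_L(dy)\to1$ in $L^1(\mu)$. The integrand vanishes as $|y|\to\infty$, so any vague limit $\nu'$ satisfies $\int e^{\imath}d\nu'=1$ $\mu$-a.e. Integrating gives $\int c\,d\nu'=1$. By (2), $\nu'$ is a probability measure carried by $\{c=1\}$. This proves tightness and, with Lemma 3(a), convergence.

If $\nu_L\to\nu$, testing against continuous functions of compact support gives convergence to $\pi^*$. By (6) and Lemma 1, $E_{\mathsf Q}j^41_G$ is bounded. Also $\mathsf Q(\imath<-t)\le e^{-t}$. The fourth moments are therefore bounded, and the covariances converge. ∎

### C. Asymptotic uncorrelation

The uncorrelation condition of [1] concerns a fixed lag. We need control of the correlations summed over all lags.

Divide time into consecutive blocks of length $K$. Call $a$-good decoders *white* if there are $\mathbb R^2$-valued functions $\eta$ of a block's word and letters whose successive values $\eta_i$ have two properties.

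1. Under $\mathsf Q$, we have $\operatorname{Cov}(\eta_1)=K\Sigma+o(\ell)$, $\operatorname{Cov}(\eta_1,\eta_2)=o(\ell)$, and $E|\eta_1-E\eta_1|^4=o(\ell^3)$.
2. For each $T>0$ and $k=K\lceil T\ell^2/K\rceil$, with $\mathsf P_k$-probability tending to one, $\eta_1+\dots+\eta_i=(S_{iK},W_{iK})$ for all $i\le k/K$.

**Lemma 5 (Condition 3).** For a regular source, $a$-good decoders are white.

*Proof:* Write $\tilde\imath(X_t,Y_t)=\psi(X_t)+r(Y_t)+\varepsilon_t$. Under $\mathsf Q$, given the word, the $\varepsilon_t$ are independent and centered, with fourth moments at most $\ell^{o(1)}$. Let $[\cdot]$ denote clipping at $\pm\ell^{0.6}$. With sums over one block, set
$$\alpha=\Bigl[\sum(\tilde\varphi(X_t)-E_\mu\tilde\varphi)\Bigr],\qquad \beta=\Bigl[\sum(\psi(X_t)-E_\mu\psi)\Bigr],\qquad \zeta=\sum\varepsilon_t,$$
$$\chi=\sum(1-c(Y_t)),\qquad \omega=1\{\chi\le\sqrt\ell\}\sum r(Y_t),$$
$$\eta=\bigl(\alpha+K(E_\mu\tilde\varphi-\rho),\ \ \beta+\zeta+\omega+K(E_\mu\psi-\rho)\bigr).$$

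*Property 2.* Under $\mathsf P_k$ the source is IID. With probability tending to one all letters lie in $G$, and by Hoeffding's inequality no clipping occurs. The event that some block has $\chi>\sqrt\ell$ while no $\partial$ occurs has $\mathsf Q_k$-probability at most $ke^{-\sqrt\ell}$. By (1), its $\mathsf P_k$-probability tends to zero. Since $\partial$ never occurs under $\mathsf P_k$, property 2 follows.

*Property 1.* Work under $\mathsf Q$. By (6),
$$E(1-e^{-\chi})\le\mathsf Q(\partial\text{ occurs in the block})\le C/\ell .$$
Hence $E[\chi;\chi\le\sqrt\ell]\le C\ell^{-1/2}$. Lemma 3(b) gives $\omega^2\le K(C\chi+K\ell^{-8})1\{\chi\le\sqrt\ell\}$. Thus $E\omega^2=O(\sqrt\ell)$ and $E\omega^4=O(\ell^2)$. Also $\alpha^4,\beta^4\le\ell^{2.4}$ and $E\zeta^4\le\ell^{2+o(1)}$. This proves the fourth moment bound. By Cauchy–Schwarz, covariances involving $\omega$ are $O(\ell^{0.85})$.

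By (6), covariances among the $\alpha$'s and $\beta$'s of two adjacent blocks differ by $O(\ell^{0.7})$ from their values under $\mu^{2K}$, where clipping has negligible effect. The single-letter covariances of $\tilde\varphi,\psi$ under $\mu$ and $\mathsf Q$ differ by $o(1)$.

In a covariance of $\zeta$ with $\alpha$ or $\beta$ we may remove the clipping. Indeed, clipping has $\mathsf Q$-probability $O(1/\ell)$ by (6), so Hölder's inequality bounds the change by $\ell^{1/2+1-3/4+o(1)}$. After this removal, conditional independence eliminates all terms involving two different times. It does the same for covariances of two $\zeta$'s.

Collecting terms gives $\operatorname{Cov}(\eta_1,\eta_2)=o(\ell)$ and
$$\operatorname{Cov}(\eta_1)=K\operatorname{Cov}_{\mathsf Q}(\tilde\varphi,\tilde\imath-r)+o(\ell).$$
Finally $Er(Y_1)^2\le C\,\mathsf Q(X_1=\partial)+\ell^{-8}\to0$, so Lemma 4 applies. ∎

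### D. Lower bounds

**Lemma 6.** White $a$-good decoders satisfy $a\ge\Gamma$.

*Proof:* Fix $T$, take $k$ as in property 2, and interpolate the partial sums of $\eta_i/\ell$ to a path on $[0,T]$. Under $\mathsf Q_k$ the $\eta_i$ are stationary and 1-dependent, and property 1 gives Lyapunov's condition. The centered path therefore converges to Brownian motion with covariance $\Sigma$. (Delete every $h$th term, apply the invariance principle to the independent groups and Kolmogorov's inequality to the deleted terms, and let $h\to\infty$.)

By (1), the centered path is also tight under $\mathsf P_k$. So is the uncentered endpoint, by property 2 and Lemma 2. The linear centering is thus bounded. Pass to a subsequence along which the two path laws converge, to $\mathsf P^\infty$ and $\mathsf Q^\infty$. Data processing and lower semicontinuity give $H(\mathsf P^\infty\|\mathsf Q^\infty)\le aT$.

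Under $\mathsf P^\infty$, the first coordinate has the law of $\tau B'$ and the second has range at most one. Under $\mathsf Q^\infty$, the second equals the first plus $\sigma B_t+vt$, with $B$ independent of the first and $v$ constant. Put
$$\Phi(z)=-\ln P\bigl(\operatorname{range}_{[0,T]}(z+\sigma B)\le1\bigr).$$
Conditioning on the first coordinate gives $aT\ge E\Phi(\tau B'+vt)$.

The function $\Phi$ is even, and it is convex because Gaussian measures are log-concave. Symmetry of $B'$ therefore gives $E\Phi(\tau B'+vt)\ge E\Phi(\tau B')$.

For $b>1/2$, a path that starts at zero and has range at most one lies in one of $C_b$ fixed translates of $[-b,b]$. Hence $aT\ge E\underline\Xi_T(b)-\ln C_b$. Divide by $T$, apply (4), and let $b\downarrow1/2$. ∎

*Proof of Theorem 2:* If (b) failed, some sequence would be $a$-good with $a<\Gamma$, contrary to Lemmas 5 and 6.

For (a), we may now assume the source is unbounded. Suppose some sequence is $0$-good, and let $k=\lceil T\ell^2\rceil$. Lemma 2 and (1) give $\mathsf Q_k(|W_k|\le2\ell)\to1$ for every $T$.

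Choose a compact set $J$ with $\nu_L(J)\ge3/4$. With $\mathsf Q_k$-probability at least $1/2$, at least $k/2$ labels lie in $J$. By strict concavity, $\imath(\cdot,y)$ is nonconstant on the support of $\mu$. Continuity and compactness then give $\epsilon>0$ such that, given any label in $J$, the law of $\imath$ puts mass at most $1-\epsilon$ on each interval of length $\epsilon$.

By the Kolmogorov–Rogozin inequality [15, Ch. III], an independent sum containing $n$ such terms puts mass at most $C_\epsilon s/\sqrt n$ on any interval of length $s\ge\epsilon$. Thus $\mathsf Q_k(|W_k|\le2\ell)\le\frac12+C/\sqrt T$, with $C$ independent of $T$. This is a contradiction for large $T$. ∎

**Corollary 1.** For every source and $\epsilon>0$, the random permutation decoder satisfies $P\bigl(L^2(D(g_L)-D)\le C_X-\epsilon\bigr)\to0$.

*Proof:* Let $\eta$ be the block sum of $(\tilde\varphi-\rho,\tilde\imath-\rho)$. Each $\mathsf Q$-moment of $(\eta_1,\eta_2)$ of order at most four is an average, over $2K$-words, of a fixed function of their labels. This function is bounded by a power of $\ell$.

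Two windows at different positions of a uniform string agree with probability $1/N$. So the labels of two independent uniform $2K$-words, under a random permutation, are within $O(K^2/N)$ in total variation of $4K$ IID samples from $\nu_L$. By Chebyshev's inequality, with probability tending to one all these moments are within $N^{-1/4}$ of their values for IID labels.

If the corollary failed, we could select permutations with this property that are $a$-good with $a<\Gamma$. They have property 1 by Lemma 4, and property 2 because $k\mu(G^c)\to0$. This contradicts Lemma 6. ∎

## IV. The Random Permutation Code

We first modify the test channel so that $W$ stays in a strip of width less than $\ell$. We then show that an output of this channel can be planted in the decoder table with almost no change in the table's distribution.

### A. A confined test channel

Represent a label as $F^{-1}(V)$ with $V\in(0,1)$, and abbreviate $\imath(x,F^{-1}(v))$ to $\imath(x,v)$. Given $x^n$, the test channel draws independent $V_t$ with densities $e^{\imath(x_t,\cdot)}$. For $w<1$ define
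$$\mathcal E(s)=\Bigl\{\max_{0\le t\le n}|s+W_t|\le w\ell/2,\ |s+W_n|\le\ell/8\Bigr\},$$
$$\kappa(x^n)=-\ln\inf_{|s|\le\ell/4}P(\mathcal E(s)\mid x^n).$$
Call $x^n$ *typical* if $\kappa(x^n)$ and all $j(x_t)$ are at most $\ell^{0.1}$. The next lemma is proved in Appendix B.

**Lemma 7.** For each $\Gamma'>\Gamma$ there are $w\in(\frac12,1)$ and $T$ such that, with $n=\lfloor T\ell^2\rfloor$, atypical blocks have negligible probability and $E[\kappa(X^n);\text{typical}]\le\Gamma'T$ for large $L$.

Fix these parameters. Let $M=\lceil\ell^2\rceil$ and $m=Mn$, and let $x^m$ consist of $M$ typical blocks with costs $\kappa_1,\dots,\kappa_M$. Starting from $s_0=0$, draw block $i$ from the test channel conditioned on $\mathcal E(s_{i-1})$. Then set
$$s_i=s_{i-1}+W_n^{(i)}+\kappa_i,$$
where $W^{(i)}$ is the walk within block $i$. We have $|s_i|\le\ell/4$, so the procedure is well defined. Let $q$ be the resulting density on $(0,1)^m$. Telescoping shows that every output satisfies
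$$\lambda\sum_{t\le m}\bigl(x_t-F^{-1}(V_t)\bigr)^2\le\sum_{t\le m}j(x_t)-m\rho+\sum_i\kappa_i+\ell. \tag{7}$$

For $I\subset\{1,\dots,m\}$, integrating one block at a time bounds the marginal density by
$$q_I\le\exp\Bigl(\sum_{t\in I}\imath(x_t,v_t)+\sum_{i:\text{ block }i\text{ meets }I}\kappa_i\Bigr). \tag{8}$$
Suppose $I$ is an interval. The exponent minus $\rho|I|$ is then the difference of two positions in the strip, plus the cost of the last block met. On every output this is at most $w\ell+\ell^{0.1}$. Fix $\theta\in(w,1)$. Since the costs are nonnegative, it follows that
$$q_I\le e^{\rho|I|}N^{\theta h}\quad\text{if $I$ consists of $h$ maximal intervals.} \tag{9}$$

### B. Planting a path in a time-invariant trellis

Let $L_0=\lceil\sqrt L\rceil$, and let $\mathcal U$ be the set of $m$-words in which no substring of length $L_0$ occurs twice. A union bound shows that it omits a negligible fraction of all words.

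A *table* assigns a value in $(0,1)$ to each of the $N$ windows. Under the *planted law*, $U$ is uniform on $\mathcal U$, the entries at its windows have joint density $q$, and all other entries are independent and uniform.

**Lemma 8.** The planted table is within negligible total variation distance of an IID uniform table.

*Proof:* Its density is $\Lambda=|\mathcal U|^{-1}\sum_{u\in\mathcal U}q(V_u)$, where $V_u$ lists the entries along $u$. Under the uniform law $E\Lambda=1$, so it suffices to show that $E\Lambda^2-1$ is negligible.

For $u,u'\in\mathcal U$, let $I$ be the set of times at which the window of $u'$ equals some window of $u$. Suppose $I$ has $h$ maximal intervals. Integrating first over the entries used only by $u'$, and applying (9), gives
$$E\,q(V_u)q(V_{u'})\le e^{\rho|I|}N^{\theta h}.$$

Fix $u$ and $I$. If $u'[t]=u[s]$ and $u'[t+1]=u[s']$, then $s'=s+1$, because these windows share $L-R\ge L_0$ bits. An interval of $I$ of length $k$ therefore copies $L+(k-1)R$ consecutive bits of $u$, from one of at most $m$ starting points.

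The bit ranges in $u'$ belonging to consecutive intervals overlap in fewer than $L_0$ bits. Otherwise both would be copied with the same offset, and all intervening times would belong to $I$.

The starting points thus determine at least $R|I|+h(L-R-L_0)$ bits of $u'$. Hence the fraction of $u'\in\mathcal U$ producing $I$ is at most
$$2m^he^{-\rho|I|}\bigl(2^{R+L_0}/N\bigr)^h .$$
There are at most $m^{2h}$ sets with $h$ intervals, and $I=\emptyset$ contributes at most one. Therefore
$$E\Lambda^2-1\le2\sum_{h\ge1}\bigl(m^32^{R+L_0}N^{\theta-1}\bigr)^h,$$
which is negligible. ∎

### C. Trellis encoding

*Proof of Theorem 1:* Take an IID uniform table, and label the window whose entry has rank $i$ by $F^{-1}((i-\frac12)/N)$. This is the random permutation decoder.

*Frames.* Let $z$ be a string of between $L$ and $L+R$ zeros, chosen so that $z$ and an $m$-word have total length $m'R$ for an integer $m'$. Use inputs $zu^{(1)}zu^{(2)}\cdots$, with windows aligned to the $m$-words $u^{(i)}$.

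Frame $i$ consists of the $m'$ windows starting in $zu^{(i)}$. They depend only on $u^{(i)}$. Of these, $m$ are *inner* windows, lying within $u^{(i)}$, and $O(\ell)$ are *outer*. If $\Theta$ is the minimum distortion of a frame, then $E\,D(g_L)\le E\Theta/m'$.

Fix $p>0$ and put $A=m'\ell^p$. Using the all-zero word and convexity gives
$$E(\Theta-A)_+\le m'E\bigl((X-Y_L)^2-\ell^p\bigr)_+, \tag{10}$$
where $Y_L\sim\nu_L$ is independent of $X$.

*Planting.* It remains to bound $E\min(\Theta,A)$. At negligible cost we may assume that the inner source blocks are typical and, by Lemma 8, that the table is planted.

An outer window agrees with a given inner window with probability at most $2/N$. Indeed, for a uniform word, agreement determines the bits of the inner window one after another. We discard this negligible event. Each outer entry is then uniform and independent of the source.

*Rounding to quantiles.* By the Dvoretzky–Kiefer–Wolfowitz inequality and Lemma 8, except with negligible probability every entry is within $e_N=N^{-1/3}$ of its rank midpoint. On $[N^{-1/6},1-N^{-1/6}]$ we have $|F^{-1}|\le CN^{1/12}$. Hence
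$$\int_{2N^{-1/6}}^{1-2N^{-1/6}}\bigl(F^{-1}(v+e_N)-F^{-1}(v-e_N)\bigr)\,dv\le CN^{-1/4}.$$
So rounding changes $F^{-1}(v)$ by at most $N^{-1/12}$, unless $v$ lies in a fixed set of measure $O(N^{-1/6})$. By (8), each planted entry has density at most $e^{2\ell^{0.1}}$. The frame therefore meets this set with negligible probability. Outside these events, $\min(\Theta,A)$ is at most $o(1)$ plus the distortion of the planted path with unrounded labels.

*Conclusion.* The outer windows contribute $O(\ell)$ in expectation. By (7), Lemma 7, and $Ej=\rho+\lambda D$,
$$\lambda E\min(\Theta,A)\le\lambda mD+M\Gamma'T+O(\ell).$$
Together with (10), this gives
$$E\,D(g_L)\le D+\frac{\Gamma'+o(1)}{\lambda\ell^2}+E\bigl((X-Y_L)^2-\ell^p\bigr)_+ .$$
The last term tends to zero by (3), proving (a).

Under the hypothesis of (b), that term is $O(\ell^{-p\epsilon/2})$. Taking $p>4/\epsilon$ and then $\Gamma'\downarrow\Gamma$ gives $\limsup E[L^2(D(g_L)-D)]\le C_X$. These variables are nonnegative, so Corollary 1 now gives convergence in mean. ∎

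### D. Rate-constrained simulation

**Corollary 2.** Under the hypothesis of Theorem 1(b), the $\bar d_2$ distance between the source and the output of $g_L$ driven by fair bits tends to $D$ in probability.

*Proof:* The output has entropy rate at most $R$, so the distance is at least $D$. For the upper bound it suffices, by Theorem 1(b), to consider $a$-good permutation decoders.

Take $k=\lceil\ell^{3/2}\rceil$. By Lemma 2, the letters $X^k$ under $\mathsf Q_k$ can be coupled to $X'^k\sim\mu^k$ so that the two agree with probability tending to one. Lemma 4 and uniform integrability, which follows from (3), give $E(X'_t-Y_t)^2\to D$ uniformly in $t$.

Pad the word with fair bits and the source with independent letters to a period of $k+K$ samples. Concatenate independent copies and apply a uniform shift. This is a stationary coupling with distortion $D+o(1)$. ∎

## V. A Numerical Example

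For the unit Gaussian source, $D=4^{-R}$, $\lambda=1/(2D)$, $\sigma^2=(1-D^2)/2$, and $\tau^2=(1-D)^2/2$. Hence
$$C_X=\frac{D(1-D^2)}{(\ln2)^2}\,\gamma\!\left(\sqrt{\frac{1-D}{1+D}}\right)\ge\frac{\pi^2D(1-D)}{(\ln2)^2}.$$
The one-bit experiments in [1, Table I] give the following values.

| $L$ | 8 | 12 | 16 | 20 | 24 | 28 |
|---|---|---|---|---|---|---|
| MSE | .2989 | .2740 | .2638 | .2582 | .2557 | .2542 |
| $L^2(\mathrm{MSE}-D)$ | 3.1 | 3.5 | 3.5 | 3.3 | 3.3 | 3.3 |

The inverse-square behavior is already visible. The values lie below the limit, which is at least $3.85$. Our theorems do not estimate the lower-order terms at these lengths.

## Appendix A: Proof of Lemma 3

*Sources satisfying (5).* In (a), the Gaussian convolutions of $\nu$ and $\nu'$ are analytic and agree on a set of positive Lebesgue measure. They agree everywhere, and Fourier transformation gives $\nu'=\nu$.

For (b), put $e_y(z)=e^{-\lambda(z-y)^2}$ and $d=\lceil\ln\ell/\sqrt{\ln\ln\ell}\rceil$. Cut $J_i$ into $2d$ consecutive pieces of equal measure, and choose a node $z_a$ uniformly in piece $2a$. Then $|z_a-z_b|\ge|a-b|/(2dC_0)$. Since $(a-1)!(d-a)!\ge(d-1)!/2^{d-1}$, the Lagrange basis polynomials are bounded by $C^d=\ell^{o(1)}$ on the complex disc $|z-i|\le2$.

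On the circle $|z-i|=\sqrt d$ we have $|e_y|\le e^{\lambda d}$ for all real $y$. Hermite's remainder formula bounds the interpolation error on the disc by $(C/\sqrt d)^d$, which is negligible. Cauchy's estimate gives the same conclusion for second derivatives on $[i,i+1)$.

Now $\lambda(x-y)^2e_y(x)=e_y(x)/2+e_y''(x)/(4\lambda)$. Averaging over the nodes gives, for $x\in[i,i+1)$, a kernel $h(x,\cdot)$ carried by $J_i$ and bounded by $\ell^{o(1)}$, with
$$\sup_y\Bigl|\lambda(x-y)^2e_y(x)-\int h(x,z)e_y(z)\,dz\Bigr|\le\ell^{-10}.$$

For $x\in G\cap[i,i+1)$ and $z\in J_i$, Lemma 1 gives $j(x)-j(z)\le C\sqrt{\ln\ell}$. Each $z$ lies in boundedly many $J_i$. By (5), the signed measure
$$\Bigl(\int_Ge^{j(x)-j(z)}h(x,z)\,\mu(dx)\Bigr)dz$$
therefore has a density $\psi_1$ with respect to $\mu$ that is bounded by $\ell^{o(1)}$. Take $\psi=j1_G-\psi_1$. Then $|r(y)|\le\ell^{-10}\int_Ge^j\,d\mu\le\ell^{-4}$.

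*Bounded sources.* For large $L$, $G$ contains the support. The function $1-c$ is nonnegative and analytic, and tends to one at infinity. It has finitely many zeros $y_a$, of orders $2k_a$. Put $k=\sum k_a$.

The support has at least $k$ points. Indeed, if it has $n<\infty$ points, then $e^{\lambda y^2}(1-c(y))$ is the Laplace transform of a Gaussian density minus $n$ atoms. This signed measure has $2n$ sign changes. By the rule of signs [16], its transform has at most $2n$ real zeros, counted with multiplicity.

A nontrivial combination of the $k$ functions $x^be^{2\lambda y_ax}$, $0\le b<k_a$, has fewer than $k$ real zeros. These functions are thus linearly independent on the support. Since $\nu$ and $\nu'$ are carried by $\{y_a\}$, this proves (a).

Their Gram matrix for the measure $e^{j(x)-\lambda x^2}\mu(dx)$ is invertible. We can therefore choose $\psi$ in their span, and zero off the support, so that $r$ vanishes to order at least $k_a$ at each $y_a$. Since $r$ is bounded, $r^2\le C(1-c)$. ∎

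## Appendix B: Proof of Lemma 7

Choose $b\in(\frac14,\frac12)$ with $\Gamma/(2b)^2<\Gamma'$, and choose $w\in(2b,1)$. By (4), fix $T$ such that $\Xi=\overline\Xi_T(b)$ satisfies $E\Xi+1<\Gamma'T$. Put $h=\ell^{0.1}$.

We use the following consequence of Skorokhod embedding. Fix $v\ge0$. Let $\zeta_1,\dots,\zeta_n$ be independent and centered, with $|\zeta_t|\le2h$ and
$$\Bigl|\sum_{s\le t}\operatorname{Var}\zeta_s-v^2t\Bigr|\le\ell^{1.4}\quad\text{for all }t\le n.$$
They can be coupled to a Brownian motion so that, except with probability at most $e^{-\ell^{0.3}}$,
$$\max_{t\le n}\Bigl|\sum_{s\le t}\zeta_s-v\ell B_{tT/n}\Bigr|\le\ell^{0.9}. \tag{11}$$
To see this, note that the embedding times are independent, have means $\operatorname{Var}\zeta_t$, and are dominated by exit times from $[-2h,2h]$. By Bernstein's inequality, their partial sums stay within $\ell^{1.4}$ of their means. By the reflection principle, the Brownian oscillations over time spans $3\ell^{1.4}$ are at most $\ell^{0.9}$. Each assertion fails with probability at most $\ell^Ce^{-\ell^{0.4}/C}$.

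Apply (11) to the centered variables $\min(\varphi(X_t),h)$, with $v=\tau$, to obtain $B'$. By Lemma 1, the truncation occurs with negligible probability and changes the mean and variance negligibly.

Next clip $\imath$ at $\pm h$. Except on a negligible set of source blocks, all $j(x_t)\le h$ and, by Hoeffding's inequality, the conditional variances of the clipped variables satisfy the hypothesis with $v=\sigma$. Given such a block, clipping changes each variable with probability at most $e^{-h}$ and changes its mean by at most $e^{-h}$. Apply (11) conditionally on $(X^n,B')$ to obtain an independent $B$.

Outside a negligible set of $(X^n,B')$, we now have
$$\max_{t\le n}\bigl|W_t-\ell(\sigma B+\tau B')_{tT/n}\bigr|\le3\ell^{0.9}$$
with conditional probability at least $1-e^{-\ell^{0.09}}$. Since $b<w/2$ and $\frac1{16}<\frac18$, this gives
$$e^{-\kappa(X^n)}\ge e^{-\Xi}-e^{-\ell^{0.09}}.$$
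All moments of $\Xi$ are finite, so $P(\Xi>\ell^{0.05})$ is negligible. Outside a negligible event, therefore, $\kappa\le\Xi+\ln2\le h$ and the block is typical. Since $\kappa\le h$ on all typical blocks,
$$E[\kappa;\text{typical}]\le E\Xi+\ln2+o(1)\le\Gamma'T.\qquad∎$$
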